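\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rag}{rag}

\begin{document}

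\title[The Square Root of the Inverse Different]{Isometry Classes of the Square Root of the Inverse Different with Prescribed Wild Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a totally real number field and let $G\neq1$ be a finite group of odd order. The square root $A_h$ of the inverse different of a $G$-Galois $K$-algebra $K_h$ is a definite unimodular $G$-lattice for the trace form. We ask which lattices occur when finitely many completions of $K_h$ are prescribed, however wildly ramified these may be. For $G$ nilpotent, we show that all obstructions come from determinants: every lattice in the special genus of $A_h$ is isometric to $A_{h'}$ for infinitely many fields $K_{h'}$ with the prescribed completions. For $G$ a $p$-group, we also find the determinants which occur, and so obtain the complete list of isometry classes.
\end{abstract}

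\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Fix a number field $K$, with ring of integers $\OO_K$ and absolute Galois group $\Omega_K$, and a finite group $G\neq1$ of odd order. Each $h\in\Hom(\Omega_K,G)$ gives a $G$-Galois $K$-algebra $K_h$, whose inverse different is the square of an ideal $A_h$ by Hilbert's formula. The trace makes $A_h$ a unimodular \emph{$G$-form}, that is, an $\OO_KG$-lattice with a $G$-invariant symmetric bilinear form. Our problem is to determine which $G$-forms arise in this way.

By a theorem of B. Erez \cite{E}, the module $A_h$ is locally free precisely when $K_h/K$ is weakly ramified. For $G$ abelian, C. Tsang adapted the method of L. McCulloh \cite{M} to describe the classes of the tame $A_h$, first as modules \cite{T1} and then as $G$-forms \cite{T2}. She showed in \cite{T3} that weak ramification produces no further module classes over the maximal order. Abelian extensions of $\mathbb{Q}$, including wild ones, are treated in \cite{EM,Ba}. For $G$ non-abelian, the results of \cite{ET} and \cite{BBH} assume tame or weak ramification, and they concern invariants of $A_h$ that are defined through determinants. The computations of S. Vinatier \cite{V} show that the lattice $A_h$ itself need not be standard, even over $\mathbb{Q}$. What determinants cannot see is measured by the following notion.

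\begin{definition}
A $G$-form is in the \emph{special genus} of $A_h$ if it is $G$-isometric to a lattice $\Lambda\subset K_h$ such that, for each finite place $v$, some $G$-isometry of $K_v\otimes K_h$ of reduced norm $1$ carries $A_{h,v}$ onto $\Lambda_v$.
\end{definition}

If $K$ has a complex place, then a special genus is a single isometry class, by strong approximation. From now on, let $K$ be totally real. The forms are then definite, and a special genus is in general a large finite set with no group structure. We will prove that all of it is realized. Say that $h'$ \emph{agrees with $h$ on $S$} if $K_v\otimes K_{h'}\simeq K_v\otimes K_h$ as $G$-Galois algebras for all $v\in S$.

\begin{thm}\label{main}
Let $K$ be totally real, let $G$ be nilpotent of odd order, and let $h\in\Hom(\Omega_K,G)$ be arbitrary. Let $S$ be a finite set of places and let $K'/K$ be a finite extension. For every $G$-form $\Lambda$ in the special genus of $A_h$, there exists $h'\in\Hom(\Omega_K,G)$ such that
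\begin{enumerate}[(1)]
\item $K_{h'}$ is a field, linearly disjoint from $K'$;
\item $h'$ agrees with $h$ on $S$;
\item $A_{h'}$ is $G$-isometric to $\Lambda$.
\end{enumerate}
\end{thm}

The point is that nothing is assumed about the ramification of $h$, so $A_h$ need not be locally free. One consequence concerns the comparison made in \cite{T3}: for nilpotent $G$, a wild $A_h$ is $G$-isometric to a tame one as soon as it lies in the special genus of a tame one.

For $p$-groups, we can also say which special genera occur. The answer involves an explicit Stickelberger subgroup $\Delta_G(S,K(\zeta))$ of the id\`eles of the center of $KG$, which does not depend on $h$ (see Sections~\ref{notation} and~\ref{prereq} for the notation).

\begin{thm}\label{pgroup}
Let $K$ be totally real, let $G$ be a $p$-group with $p$ odd, and let $h\in\Hom(\Omega_K,G)$ be arbitrary. Let $S$ be a finite set of places containing those that divide $2p$ or ramify in $K_h$. A $G$-form is $G$-isometric to $A_{h'}$ for some $h'$ that agrees with $h$ on $S$ if and only if it is $G$-isometric to $A_hc^{-1}$ for some
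\[
c\in\U_{G_h}(\A)\qquad\text{with}\qquad\det c\in\Delta_G(S,K(\zeta)).
\]
In that case, the algebra $K_{h'}$ may be taken to be a field.
\end{thm}

Both results come from a density theorem for resolvends (Theorem~\ref{dense}), which we prove by induction along a chief series. Several ideas are borrowed. Moving a resolvend inside a torus by Stickelberger elements is the method of \cite{M,T1}. Section~\ref{embed} refines the lifting arguments of Scholz, Reichardt, and J. Neukirch \cite{N}, which A. Agboola and McCulloh \cite{AM} applied to realizable classes. Section~\ref{index} uses the thickening argument of Margulis. Section~\ref{density} uses a theorem of A. Gorodnik and H. Oh \cite{GO}; the use of unipotent dynamics to pass from a genus to a class follows J. Ellenberg and A. Venkatesh \cite{EV}.

\begin{remark}
We do not treat all groups of odd order, because the induction needs central chief factors. The proof also gives no bound for the discriminant of $K_{h'}$.
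\end{remark}

\section{Notation and Conventions}\label{notation}

A \emph{place} is a finite place of $K$, and $\A$ is the ring of finite ad\`eles of $K$. We write $\OO_v$ for the integers of $K_v$, and $M_S:=\prod_{v\in S}M\otimes K_v$ for a finite extension $M/K$ and a finite set $S$. ``Split'' means completely split. For each $v$ we fix an embedding $K^c\to K_v^c$ of algebraic closures, which singles out a \emph{distinguished} prime above $v$ in every number field. Our definitions do not depend on these embeddings, so a newly chosen prime will always be taken to be the distinguished one.

We fix a complex conjugation $\iota\in\Omega_K$, put $e:=|G|$, and fix a primitive $e$-th root of unity $\zeta$. An \emph{odd field} is a finite Galois extension $E/K$ of odd degree. Such a field is totally real, so $\iota$ is central in $\Gal(E(\zeta)/K)$. For a finite $\Omega_K$-module $Z$ killed by $e$, put $Z^*:=\Hom(Z,\langle\zeta\rangle)$.

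Cocycles are continuous, and $\partial r$ denotes the cocycle $\omega\mapsto r^{-1}\,{}^\omega r$. For an algebraic group $\mathbf{H}$ over $K$, put $[\mathbf{H}]:=\mathbf{H}(K)\backslash\mathbf{H}(\A)$. We refer to \cite{NSW} for Galois cohomology and to \cite{PR} for algebraic groups.

\section{Prerequisites}\label{prereq}

In this section, we set up the resolvends that we will use and state the density theorem.

\subsection{Twisted Groups and Unitary Groups}

\begin{definition}
A \emph{twisted group} is a finite nilpotent group $N$ of exponent dividing $e$, with an action of $\Omega_K$ that becomes trivial over some odd field. It is \emph{unipotent} if it has a chain of stable normal subgroups whose factors have prime order and trivial action.
\end{definition}

Every $h\in Z^1(K,N)$ vanishes over some odd field. If $B$ is a stable normal subgroup of $N$, then $B_h$ denotes $B$ with the action $b\mapsto h(\omega)\,{}^\omega b\,h(\omega)^{-1}$. The factors of a chain as above are central, so twisting preserves unipotence. In particular, the group $G_h$ is unipotent for all $h\in\Hom(\Omega_K,G)$.

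Let $\U_N$ be the $K$-group whose $K^c$-points are the $x\in K^cN$ of augmentation $1$ with $xx^{[-1]}=1$. Here $[-1]$ inverts the elements of $N$, and $\Omega_K$ acts on both $K^c$ and $N$. Let $\SU_N$ be the derived group and let $\det:\U_N\to\D_N:=\U_N/\SU_N$ be the projection. The torus $\D_N$ is unchanged by twisting.

\begin{prop}\label{basic}Let $N$ be a twisted group.
\begin{enumerate}[(a)]
\item Over $K^c$, we have $\U_N=\prod\mathrm{GL}(\phi)$, with one factor for each dual pair of non-trivial irreducible representations of $N$. For each stable normal subgroup $D$, the group $\U_{N/D}$ is a direct factor of $\U_N$.
\item The group $\U_N$ is compact at all real places. Hence $[\U_N]$ is compact, and $\iota$ inverts the cocharacters of every $K$-torus which is a subquotient of $\U_N$.
\item The map $\U_N(K)\to\D_N(K)$ is surjective.
\item Every $h\in Z^1(K,N)$ is $\partial r$ for some $r\in\U_N(K^c)$, called a \emph{resolvend} of $h$.
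\end{enumerate}
\end{prop}
\begin{proof}
Claim (a) holds because a group of odd order has no non-trivial self-dual irreducible representation, and (b) holds because complex conjugations act trivially on $N$. Claim (c) follows from the Hasse principle for the simply connected group $\SU_N$, since $\det$ is onto on real points. By \cite[Theorem 2.1]{BL}, the set $H^1(K,\U_N)$ injects into $H^1(E,\U_N)$ when $[E:K]$ is odd, and this gives (d).
\end{proof}

We write $c^{\ab}$ for the component of $c$ in $\U_{N^{\ab}}$. By (c), for an open subgroup $W$ and elements $c,x$ of $\U_N(\A)$,
\begin{equation}\label{meets}
\det c\in\D_N(K)\det(xW)\ \Longrightarrow\ \SU_N(\A)c\text{ meets }\U_N(K)xW.
\end{equation}

For $h\in\Hom(\Omega_K,G)$, the resolvend map \cite[Section 1]{M} gives
\[
K_h=\{x\in K^cG:{}^\omega x=xh(\omega)\text{ for all }\omega\in\Omega_K\}.
\]
The group $G$ acts by left multiplication, and the trace form becomes the form for which $G$ is orthonormal. So the $G$-isometries of $K_h$ are the right multiplications by $\pm\U_{G_h}$, and those of reduced norm $1$ come from $\SU_{G_h}$. For $c\in\U_{G_h}(\A)$, let $A_hc$ be the lattice with completions $A_{h,v}c_v$.

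\subsection{Realizable Ad\`eles}

For $s\in N$, let $\epsilon_j\in K^c\langle s\rangle$ be the idempotent on which $s$ acts as $\zeta^j$, and define a cocharacter of $\U_N$ by
\[
\mu_s(z):=\sum_{|j|<e/2}z^j\epsilon_j,\qquad\text{so that }\mu_s(\zeta)=s.
\]
Its weights, divided by $e$, give the modified Stickelberger pairing of \cite{T1}. The set of all $\mu_s$ is stable under $\Omega_K$.

Let $v\nmid2e$. A point of $\U_N(K_v^c)$ is \emph{integral} if its coefficients are, and a point of a torus is integral if all characters take unit values on it. We write $\U_N(\OO_v)$ for the integral $K_v$-points, and similarly for other groups. Suppose that $\zeta\in K_v$ and that $N$ is constant over $K_v$, and let $\pi$ be a uniformizer. Put $\kappa_{\pi,s}:=\partial\mu_s(\pi^{1/e})$. This is a totally ramified homomorphism onto $\langle s\rangle$, said to have \emph{type} $s$. For integral $x$, we have
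\begin{equation}\label{star}
x':=\mu_s(\pi^{1/e})\,x\,\mu_s(\pi^{1/e})^{-1}\in\U_N(K_v)\ \Longrightarrow\ x'\in\U_N(\OO_v),
\end{equation}
because the coefficients of $x'$ have valuation greater than $-1$.

\begin{definition}
A \emph{datum} for $N$ is a pair $(S,M)$, where $M\ni\zeta$ is a finite Galois extension of $K$ over which $N$ is constant, and $S$ is a finite set containing the places that divide $2e$ or ramify in $M$. A resolvend $r$ \emph{realizes} $c\in\U_N(\A)$ if the elements $r_v:=c_v^{-1}r$ satisfy:
\begin{enumerate}[(1)]
\item for $v\in S$, we have $r_v\in N$;
\item for $v\notin S$, either $r_v$ is integral, or $v$ is split in $M$ and $r_v\in\U_N(\OO_v)\mu_s(\pi^{1/e})$ for some $s\in N$ and some uniformizer $\pi$.
\end{enumerate}
Let $\C(N,S,M)$ be the set of all such $c$, and let $\Cb(N,S,M)$ be its closure.
\end{definition}

These sets are stable under $\U_N(K)$ on the left and $\prod_{v\notin S}\U_N(\OO_v)$ on the right, and they shrink as $S$ and $M$ grow. By Lang's theorem, a resolvend $r$ realizes some $c$ precisely when $\partial r$ is a coboundary at each $v\in S$ and, at each other $v$, is unramified or is some $\kappa_{\pi,s}$ with $v$ split in $M$. For $v\notin S$, the cocycle determines $r_v$ up to $\U_N(\OO_v)$.

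\begin{lem}\label{compose}
Let $r$ realize $c\in\C(N,S,M)$, put $h:=\partial r$, and let $B$ be a stable normal subgroup. Let $(S',M')$ be a datum with $S'\supset S$ and $M'\supset M$, such that $h$ vanishes over $M'$. If $r'$ realizes $c'\in\C(B_h,S',M')$, then $rr'$ realizes
\[
(rc'r^{-1})\,c\in\C(N,S,M).
\]
At the places of $S'$, its cocycle is cohomologous to $h$.
\end{lem}
\begin{proof}
Conjugation by $r$ is a $K$-morphism $\U_{B_h}\to\U_N$. We have $\partial(rr')=\partial r'\cdot h$, and the local elements attached to $rr'$ are $r_vr_v'$. For $v\in S'$, we have $r_v'\in N$, and conditions (1) and (2) are stable under right multiplication by $N$. For $v\notin S'$, the element $r_v$ is integral, and it lies in $\U_N(\OO_v)$ if $v$ is split in $M'$.
\end{proof}

\begin{thm}\label{dense}
Let $N$ be a unipotent twisted group, constant over an odd field $E$, and let $(S,E(\zeta))$ be a datum. Then $\SU_N(\A)\subset\Cb(N,S,E(\zeta))$.
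\end{thm}
\begin{proof}See Section~\ref{density}.\end{proof}

\subsection{Kummer Resolvends and the Stickelberger Subgroup}

Let $M\ni\zeta$ be Galois over $K$, and let $\mu$ be a cocharacter, defined over $M$, of a $K$-torus $\T$ that is compact at the real places. Its norm is the $K$-morphism
\[
\nu_\mu:\mathrm{Res}_{M/K}\mathbb{G}_m\to\T;\qquad(z_g)_{g\in\Gal(M/K)}\mapsto\prod_g({}^g\mu)(z_g).
\]
We abbreviate $\nu_{\mu_s}$ to $\nu_s$. For $\varpi\in M^\times$, let $\varpi^{1/e}$ be any $e$-th root of $\varpi$ in $(\mathrm{Res}_{M/K}\mathbb{G}_m)(K^c)$.

\begin{lem}\label{kummer}
Let $B\subset\T$ be a finite stable subgroup containing $\mu(\zeta)$, and put $r:=\nu_\mu(\varpi^{1/e})$. Then $\partial r$ has values in $B$. Moreover:
\begin{enumerate}[(a)]
\item if $\varpi=b^e\cdot\alpha\,{}^\iota\alpha$ in $M\otimes K_v$, then $r\in\nu_\mu(b)B$ at $v$;
\item if $\varpi$ is a unit above $v$, then $r$ is integral at $v$;
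\item if $v$ is split in $M$, and $\varpi$ is a uniformizer $\pi$ at the distinguished prime and an $e$-th power of a unit at the others, then $r\in\T(\OO_v)\mu(\pi^{1/e})$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\nu_\mu$ sends $e$-torsion into $B$, and $\nu_\mu\circ\iota=\nu_\mu^{-1}$ since ${}^\iota\mu=\mu^{-1}$. All claims follow from this and the definition.
\end{proof}

Put $\D_N':=\D_N/\det(N)$ and let $\rag:\D_N\to\D_N'$ be the projection. The formula $\vartheta_s(z):=\det\mu_s(z^{1/e})$ defines a cocharacter of $\D'_N$, which depends only on the conjugacy class of $s$. For a datum $(S,M)$, we define
\[
\Delta_N(S,M):=\Big\{d\in\D_N(\A):\rag(d)\in\D_N'(K)\prod_{s\in N}\nu_{\vartheta_s}\big((M\otimes\A)^\times\big)\prod_{v\notin S}\D'_N(\OO_v)\Big\}.
\]

\section{Embedding Problems with Prescribed Determinant}\label{embed}

Let $Z$ be a stable central subgroup of a twisted group $N$. The group $H^1(K_v,Z)$ acts on $H^1(K_v,N)$, and we write $\LL(h_v)$ for the stabilizer of the class of a local cocycle $h_v$. Orthogonality refers to local Tate duality.

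\begin{definition}
Let $N$ be constant over an odd field $E$, let $(S,M)$ be a datum with $M$ abelian over $E(\zeta)$, and let $F\subset S$ consist of places prime to $2e$. We call $(S,M,F)$ \emph{flexible} if the following holds. Whenever $Z$ is a stable central subgroup of a twisted quotient of $N$, and $Z$ is generated by commutators of that quotient, no non-zero class in $H^1(M/K,Z^*)$ is orthogonal to $\LL(1)$ at every place of $F$.
\end{definition}

Flexibility passes to quotients of $N$ and to larger sets $S$. In this section, we will prove the following two results.

\begin{prop}\label{lift}
Let $(S,M,F)$ be flexible for $N$, and let $D=[B,B]$ for a stable normal subgroup $B$. Let $\bar c\in\C(N/D,S,M)$ be realized with cocycle $\bar h$. Then some $c\in\C(N,S,M)$ is realized with a cocycle $h$ lifting $\bar h$, and has image in $\bar c\prod_{u\in F}\U_{N/D}(\OO_u)$. Moreover:
\begin{enumerate}[(a)]
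\item at the places outside $S$ where $\bar h$ ramifies, we may prescribe any lift $\kappa_{\pi,s}$, up to conjugacy;
\item if $D$ is a $p$-group, and $E'\supset E$ is an odd field ramified only in $S$ and where $\bar h$ is, then the new ramified places may be taken split in the prime-to-$p$ part of the Hilbert class field of $E'(\zeta)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prep}
Let $N$ be constant over an odd field $E_0$ and let $(S_0,E_0(\zeta))$ be a datum. Let $d\in\Delta_N(S_0,E_0(\zeta))$, and let $W=W_{S_0}\times\prod_{v\notin S_0}\U_N(\OO_v)$ be a compact open subgroup. Then some
\[
c_0\in\C(N,S_0,E_0(\zeta))\qquad\text{with}\qquad\det c_0\in d\,\D_N(K)\det W
\]
is realized with a cocycle $h_0$ that has the following properties. There is a flexible triple $(S,M,F)$ for $N_{h_0}$, with $S\supset S_0$, $M\supset E_0(\zeta)$, and $h_0$ vanishing over $M$, such that:
\begin{enumerate}[(a)]
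\item $F$ avoids $S_0$ and any given finite set, and every element of $N$ is conjugate to the type of $h_0$ at some place of $F$;
\item for some open subgroup $W^{\ab}$ of $\U_{N^{\ab}}(\A)$ containing $\prod_{u\in F}\U_{N^{\ab}}(\OO_u)$, every $c\in\C(N_{h_0},S,M)$ with $c^{\ab}\in\U_{N^{\ab}}(K)W^{\ab}$ satisfies $\det c\in\D_N(K)\det W$.
\end{enumerate}
\end{prop}

\subsection{Pairs of Auxiliary Primes}

The next lemma is a Kummer-theoretic form of a pigeonhole argument from \cite{N}.

\begin{lem}\label{pair}
Let $M\ni\zeta$ be Galois over $K$, let $\Sigma$ be a finite set containing the places that divide $e$ or ramify in $M$, and put $n:=e^{[M:K]}$. Let $\beta_1,\dots,\beta_n\in M_\Sigma^\times$ be $e$-th powers above $e$, and units times $e$-th powers elsewhere. Then there are $i<j$ and $\varpi_i,\varpi_j\in M^\times$, as close to $\beta_i,\beta_j$ as we wish, such that:
\begin{enumerate}[(1)]
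\item their divisors outside $\Sigma$ are primes $\w_i,\w_j$ above distinct places split in $M$;
\item $\varpi_i\varpi_j$ is an $e$-th power at ${}^g\w_i$ and ${}^g\w_j$ for all $g\neq1$ in $\Gal(M/K)$.
\end{enumerate}
In a given abelian extension of $M$ unramified outside $\Sigma$, the primes $\w_i,\w_j$ may be assumed to have the Artin symbols of $\beta_i^{-1},\beta_j^{-1}$.
\end{lem}
\begin{proof}
Every ray class of $M$ contains primes above split places. So we may choose $\varpi_1,\dots,\varpi_n$ in turn, satisfying (1), such that $\varpi_i\varpi_j$ is an $e$-th power at ${}^g\w_i$ whenever $i<j$ and $g\ne1$. Write $(\cdot/\cdot)$ for the $e$-th power residue symbol. For some $i<j$, we have $(\varpi_i/{}^g\w_i)=(\varpi_j/{}^g\w_j)$ for all $g\neq1$. The Hilbert symbols of $\varpi_i$ and ${}^g\varpi_j$ are trivial above $\Sigma$. Using reciprocity twice, we get
\[
(\varpi_i/{}^g\w_j)=({}^g\varpi_j/\w_i)=({}^g\varpi_i/\w_i)^{-1}=(\varpi_i/{}^g\w_i)^{-1}=(\varpi_j/{}^g\w_j)^{-1}.
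\]
This proves (2). The last claim is Artin reciprocity.
\end{proof}

\begin{lem}\label{moves}
Let $B$ be an abelian twisted group with datum $(S,M)$. For any elements $b_s\in M_S^\times$, we have $\prod_{s\in B}\nu_s(b_s)^2\in\Cb(B,S,M)$.
\end{lem}
\begin{proof}
Treat the elements $s$ in turn. Let $\Sigma$ consist of $S$ and the places ramified so far. Apply Lemma~\ref{pair} with every $\beta_i$ equal to $b_s^e$ above $S$ and to $1$ elsewhere, and multiply the resolvend by $\nu_s((\varpi_i\varpi_j)^{1/e})$. The previous cocycle cuts out an abelian extension of $M$ of exponent dividing $e$, so it vanishes at the two new places. Lemma~\ref{kummer} now gives the claim.
\end{proof}

\begin{lem}\label{repair}
Let $B$ be abelian and constant over an odd field $E$. Let $H$ be Galois over $K$ and abelian over $E(\zeta)$, let $E'$ be an odd field abelian over $E$, and let $(\Sigma,HE')$ be a datum. Let $w\in\Sigma$ be prime to $2e$, split in $E(\zeta)$, and unramified in $H$. Given $f\in B$, there is a resolvend $r\in\U_B(K^c)$ such that:
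\begin{enumerate}[(1)]
\item $r$ is integral at $w$, and $\partial r$ sends the Frobenius at $w$ to $f$;
\item at the other $v\in\Sigma$, we have $r\in c_vB$ with $c_v\in\U_B(K_v)$ as close to $1$ as we wish;
\item outside $\Sigma$, the element $r$ is integral, except at two places split in $HE'$, where it lies in $\U_B(\OO_v)\mu_f(\pi^{1/e})$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha$ be a unit id\`ele of $E(\zeta)$ supported at the distinguished prime above $w$. Apply Lemma~\ref{pair} to $E(\zeta)$ with every $\beta_i$ equal to $\alpha/{}^\iota\alpha$. This id\`ele has trivial Artin symbol in $H$, where $w$ is unramified, and in $E'(\zeta)$, where $\iota$ is central. So $r:=\nu_f((\varpi_i\varpi_j)^{1/e})$ satisfies (2) and (3). At $w$, its cocycle is that of $\mu_f(\alpha^{4/e})$. As $e$ is odd, a suitable $\alpha$ gives (1).
\end{proof}

\subsection{Central Embedding Problems}

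Let $Z$ be abelian and constant over an odd field $E$. Then $\iota$ acts on $Z^*$ as $-1$. If $H\supset E(\zeta)$ is Galois over $K$ and $E'$ is an odd field, then $\iota$ centralizes both $\Gal(E(\zeta)/K)$ and $\Gal(HE'/H)$. Hence
\begin{equation}\label{parity}
H^1(E(\zeta)/K,Z^*)=0\qquad\text{and}\qquad H^1(HE'/K,Z^*)=H^1(H/K,Z^*).
\end{equation}

\begin{lem}\label{step}
Let $N$ be constant over an odd field $E$, let $Z$ be a stable central subgroup, and let $(\Sigma,H)$ be a datum with $H$ abelian over $E(\zeta)$. Let $\bar h\in Z^1(K,N/Z)$ be unramified outside $\Sigma$. For $v\in\Sigma$, let $h_v$ be a local lift of $\bar h$ and let $\LL_v\subset H^1(K_v,Z)$ be a subgroup. Assume that no non-zero class in $H^1(H/K,Z^*)$ is orthogonal to all $\LL_v$. Then $\bar h$ has a lift $h$ such that:
\begin{enumerate}[(1)]
\item for $v\in\Sigma$, the class of $hh_v^{-1}$ lies in $\LL_v$;
\item if $h$ ramifies at $v\notin\Sigma$, then $v$ is split in $H$, and $h=\kappa_{\pi,z}$ at $v$ for some $z\in Z$.
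\end{enumerate}
\end{lem}
\begin{proof}
The obstruction to lifting lies in $H^2(K,Z)$ and is locally trivial everywhere. The group of such classes is dual to a subgroup of $H^1(E(\zeta)/K,Z^*)=0$, so a lift $h_1$ exists. Add its ramified places to $\Sigma$, with $\LL_v=0$ and unramified lifts $h_v$ there.

Let $E_1/E$ be the extension cut out by $\bar h$, and let $P$ be the set of places outside $\Sigma$ that are split in $HE_1$. A class in $H^1(K,Z^*)$ that is trivial on $P$ comes from $HE_1/K$ by Chebotarev's theorem, and so from $H/K$ by (\ref{parity}). The hypothesis and the Poitou--Tate sequence then give $x\in Z^1(K,Z)$, unramified outside $\Sigma\cup P$, such that $xh_1$ satisfies (1).

At each of the finitely many $w\in P$ where it ramifies, the cocycle $xh_1$ is the product of some $\kappa_{\pi,z}$ and an unramified homomorphism into $Z$. We remove these unramified factors one at a time by Lemma~\ref{repair}. We apply it to $Z$, $E_1$, and $HE_1$, taking for $E'$ the extension of $E_1$ cut out by the current cocycle, and adding the places ramified so far to $\Sigma$. This does not disturb (1) or the places already treated.
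\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift}]
Put $D_1:=D$ and $D_{k+1}:=[N,D_k]$. Then $D_k/D_{k+1}$ is central in $N/D_{k+1}$ and generated by commutators. Apply Lemma~\ref{step} to these layers in turn, with $H=M$, with $\LL_v=\LL(1)$ on $F$, and with $\LL_v=0$ elsewhere. At $v\in S$, take $h_v=\partial n_v$, where $n_v$ lifts the current element $r_v$. At the ramified places outside $S$, take lifts of the form $\kappa_{\pi,s}$.

The final cocycle $h$ has a resolvend lifting the given one, since $\U_{N/D}$ is a direct factor. At $v\in S\setminus F$, the given $r_v$ lifts as well, because $\LL_v=0$. At all other places it lifts up to an integral factor, and outside $S$ this factor may be removed.

For (b), let $H$ be the composite of $M$ and the class field in question. As $[H:ME']$ is prime to $p$, we still have $H^1(H/K,Z^*)=H^1(M/K,Z^*)$ by (\ref{parity}).
\end{proof}

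\subsection{Proof of Proposition~\ref{prep}}

\begin{proof}[Proof of Proposition~\ref{prep}]
Write $\D:=\D_N$. The map $\D\to\U_{N^{\ab}}\times\D'$ is a closed immersion, because $\det(N)$ injects into $\U_{N^{\ab}}$. Its cokernel is compact at the real places, so the $K$-points of the cokernel are discrete in its $\A$-points. We may therefore choose compact open subgroups $W^{\ab}$ and $W'$, small at $S_0$ and maximal elsewhere, such that for $x\in\D(\A)$,
\begin{equation}\label{detect}
x^{\ab}\in\U_{N^{\ab}}(K)W^{\ab}\text{ and }\rag(x)\in\D'(K)W'\ \Longrightarrow\ x\in\D(K)\det W.
\end{equation}
Let $M_0$ be the ray class field of $E_0(\zeta)$ modulo a high power of the product of the primes above $S_0$, so that each $\nu_{\vartheta_s}$ maps the corresponding unit id\`eles into $W'$. If $v\notin S_0$ is split in $M_0$ and $\pi_v$ is a uniformizer at $v$, then
\begin{equation}\label{harmless}
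\vartheta_s(\pi_v)\in\D'(K)W'.
\end{equation}

For each $s\in N$ and $\varphi\in\Gal(M_0/E_0(\zeta))$, choose a place $u(s,\varphi)$, split in $E_0(\zeta)$, with Frobenius $\varphi$. We take these places distinct and outside $S_0$ and the given finite set, and we let $F$ be the set of them. Choose one further split place $u(s)$ for each $s$, in a suitable ray class. By the definition of $\Delta_N$, we can arrange that
\[
\rag(d)=x\,k\prod_u\vartheta_{s_u}(\pi_u)^{-1},\qquad x\in\D'(K),
\]
where $u$ runs over the chosen places, $s_u$ is the element attached to $u$, and $k$ is integral outside $S_0$ and as close to $1$ at $S_0$ as we wish. After changing $d$ by an element of $\det W$, we may assume that $k$ is $1$ at $S_0$.

Lift $x$ to $\D(K^c)$ and let $r$ be the component of the lift in $\U_{N^{\ab}}$. Then $(d_v^{\ab})^{-1}r$ lies in $N^{\ab}$ for $v\in S_0$. It is an integral multiple of $\mu_{s_u}(\pi_u^{1/e})$ at each $u$, and it is integral elsewhere. Apply Lemma~\ref{repair} with $H=M_0$ at each $u$. We obtain a resolvend which realizes an element of $d^{\ab}W^{\ab}$, has cocycle $\kappa_{\pi_u,s_u}$ at each $u$, and whose other ramified places outside $S_0$ are split in $M_0$.

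Let $Z$ be as in the definition of flexibility. We claim that no non-zero $\xi\in H^1(M_0/K,Z^*)$ is orthogonal to $\LL(\kappa_{\pi_u,s_u})$ for all $u\in F$. By (\ref{parity}), the class $\xi$ restricts to a non-zero homomorphism on $\Gal(M_0/E_0(\zeta))$. So $\xi(\varphi)(z)\neq1$ for some $\varphi$ and some $z=gsg^{-1}s^{-1}\in Z$. At $u=u(s,\varphi)$, the product $\kappa_{\pi_u,z}\kappa_{\pi_u,s}$ is conjugate to $\kappa_{\pi_u,s}$, so $\kappa_{\pi_u,z}\in\LL(\kappa_{\pi_u,s})$. This class pairs non-trivially with $\xi$, which proves the claim.

We may now lift through the lower central series of $N$ as in the proof of Proposition~\ref{lift}, with $H=M_0$ and with the local lifts conjugate to $\kappa_{\pi_u,s_u}$. We obtain $c_0$ and $h_0$ satisfying (a), with $c_0^{\ab}\in d^{\ab}W^{\ab}$. By (\ref{harmless}), we have $\rag(d^{-1}\det c_0)\in\D'(K)W'$. Then (\ref{detect}) shows that $\det c_0\in d\,\D(K)\det W$.

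Finally, let $E/E_0$ be cut out by $h_0$, put $M:=M_0E$, and let $S$ consist of $S_0$, $F$, and the places ramified in $E$. The claim and (\ref{parity}) show that $(S,M,F)$ is flexible for $N_{h_0}$. Property (b) follows from (\ref{detect}) and (\ref{harmless}).
\end{proof}

\section{Groups with an Abelian Subgroup of Prime Index}\label{index}

The main step toward Theorem~\ref{dense} is the following.

\begin{prop}\label{meta}
Let $N$ be a twisted group with an abelian stable normal subgroup $B$ of prime index $p$, such that $\Omega_K$ acts trivially on $N/B$. Let $(S,M,F)$ be flexible, and let $W^{\ab}$ be an open subgroup of $\U_{N^{\ab}}(\A)$ containing $\prod_{u\in F}\U_{N^{\ab}}(\OO_u)$. Then there exists $c\in\U_N(\A)$ such that
\[
c^{\ab}\in\U_{N^{\ab}}(K)W^{\ab}\qquad\text{and}\qquad\SU_N(\A)\,c\subset\Cb(N,S,M).
\]
\end{prop}

Twisting by $B$ moves a realizable ad\`ele along the orbit of a torus. We will produce realizable ad\`eles that converge to a point whose orbit is dense.

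We may assume that $N$ is not abelian, and we drop the subscript $N$. Let $E$ be the odd field in the definition of flexibility, and fix $s\in N\setminus B$. The non-linear irreducible representations of $N$ are induced from $B$. So over $E(\zeta)$ we have $\SU=\mathrm{SL}_p^k$, and the adjoint group is $\bP=\mathrm{PGL}_p^k$. In each factor $B$ is diagonal and $s$ permutes the coordinate lines cyclically. In this section, a bar denotes the image in $\bP$. Since $N$ is nilpotent, the prime-to-$p$ part of $B$ is central, so $\bar B$ and $[N,N]$ are $p$-groups.

\subsection{The Stickelberger Torus and its Orbits}

Put $\T:=\U_B$; it maps onto the diagonal torus of $\bP$. It has two commuting automorphisms over $K$, namely conjugation by $s$ and the map $\psi$ induced by squaring on $B$. In additive notation, define
\[
\T^*:=(\psi-1)\T,\qquad\T_1:=(1-s)\T^*\subset\T^*\cap\SU,\qquad\bQ:=\overline{\T^*}.
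\]
Note that $\psi-1$ is the identity on $B$, so $B\subset\T^*$. On the diagonal torus of $\bP$, the kernel of $1-s$ is killed by $p$. Hence $1-s$ is onto on $\bQ$, and $\T_1\to\bQ$ is an isogeny.

\begin{lem}\label{torus}\
\begin{enumerate}[(a)]
\item The $\mu_b$ with $b\in B$ span a subgroup of finite index in the cocharacter group of $\T^*$.
\item For each $l\le k$, there are a set $J_l\ni l$ of factors and a cocharacter $a_l$ of $\T_1$ with the following properties. The torus $\T_1$ projects onto the diagonal torus of $\prod_{J_l}\mathrm{SL}_p$. The cocharacter $a_l$ is trivial outside $J_l$, and in each factor of $J_l$ it is non-trivial with $p-1$ equal entries.
\end{enumerate}
\end{lem}
\begin{proof}
The cocharacters of $\T$ are the odd functions $f:\Hom(B,\mathbb{Q}/\mathbb{Z})\to\mathbb{Z}$, and $(\psi f)(\lambda)=f(2\lambda)$. In terms of the sawtooth function, we have
\[
\mu_b(\lambda)=e\big(((2\lambda(b)))-((\lambda(b)))\big).
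\]
For (a), it thus suffices to show that an odd function $f$ orthogonal to all of the functions $\lambda\mapsto((\lambda(b)))$ is zero. Put $\hat f(b):=\sum_\lambda f(\lambda)\sin2\pi\lambda(b)$. The Fourier series of the sawtooth gives $\sum_{n\geq1}\hat f(b^n)/n=0$ for all $b$. By induction on the order of $b$, only the $n$ prime to that order contribute. Since $L(1,\eta)\neq0$ for odd Dirichlet characters $\eta$, we get $\hat f=0$ on the generators of $\langle b\rangle$. So $f=0$.

For (b), let $V_l$ be the rational cocharacter space of the diagonal torus of the $l$-th factor. That of $\T_1$ is $(\psi-1)\bigoplus V_l$, and $\psi$ permutes the $V_l$. Let $a\in V_l$ be $(p-1,-1,\dots,-1)$. If the cycle of $l$ has length at least $3$, take $J_l=\{l,\psi l\}$ and let $a_l$ be a multiple of $(\psi-1)a$.

Otherwise, each $\lambda$ in this cycle satisfies $4\lambda=\pm s^i\lambda$ for some $i$. With the minus sign, we get $4^p\lambda=-\lambda$. With the plus sign, the order of $\lambda$ is a power of $3$, because $s^i-1$ is nilpotent. In both cases $-\lambda=2^t\lambda$ for some $t$, so a $\psi$-invariant odd function vanishes at $\lambda$. Hence $\psi-1$ is invertible on this cycle, and we take $J_l=\{l\}$ and a multiple of $a$.
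\end{proof}

\begin{lem}\label{orbit}
Let $V=\{v_1,\dots,v_k\}$ consist of $k$ places split in $E(\zeta)$. Let $y\in\bP(K_V)$ be such that no component of $y$ or $y^{-1}$ has a zero entry. For every sufficiently large finite set $\Sigma\supset V$ and every $m\geq1$, the set
\[
Y:=\SU(K)\cdot y\,\T_1(K_\Sigma)^m\,y^{-1}\cdot\prod_{v\notin\Sigma}\SU(\OO_v)
\]
is dense in $\SU(\A)$.
\end{lem}
\begin{proof}
By weak approximation in $E(\zeta)$ and by taking norms, the group $\T_1(K)$ is dense in $\T_1(K_V)$. So finitely many $\gamma\in\T_1(K)$ topologically generate the maximal compact subgroup of $\T_1(K_V)$. Take $\Sigma$ so large that they are integral outside $\Sigma$, and let $T_0$ be the open group of $m$-th powers in that compact group. Define $g\in\SU(K_V)$ by $g_{v_l}:=y_{v_l}a_l(\pi_{v_l})^my_{v_l}^{-1}$. For $\gamma$ in the group generated, the part of $\gamma^m$ away from $V$ lies in the last two factors of $Y$. Hence the closure of $Y$ contains $T_0g^n$ for all $n$.

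Let $P\subset\SU(K_V)$ be the parabolic subgroup of those $x$ for which $g^{-n}xg^n$ stays bounded as $n\to\infty$. By Lemma~\ref{torus}(b), the quotient $\SU(K_V)/P$ is a product of projective spaces. The coordinates of its base point are columns of $y$ or rows of $y^{-1}$, so they are non-zero. The orbit map of $T_0$ is therefore a submersion, and $T_0P_0$ is a neighborhood of $1$ for each open subgroup $P_0$ of $P$.

The element $g$ acts ergodically on $[\SU]$. Indeed, by Mautner's lemma, an invariant function in $L^2$ is invariant under the $l$-th factor $\mathrm{SL}_p(K_{v_l})$ for every $l$. It is then constant by strong approximation.

Now let $x\in\SU(\A)$ and let $W=W_V\times W^V$ be a compact open subgroup. Choose $P_0$ with $g^{-n}P_0g^n\subset W_V$ for all $n\geq0$. By ergodicity, the set $T_0P_0W^Vg^n$ meets $\SU(K)xW$ for some $n\geq0$. Hence so does $T_0g^n$.
\end{proof}

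\subsection{Construction of a Model Resolvend}

The element $s$ need not be fixed by $\Omega_K$, but it has a rational substitute in $\bP$.

\begin{lem}\label{sigma}
There exists $\rho\in\bQ(K^c)$ such that $\sigma:=\rho\bar s\rho^{-1}$ lies in $\bP(K)$. Some power $q$ of $p$ kills $\bar B$ and the values of $\partial\rho$.
\end{lem}
\begin{proof}
Write ${}^\omega s=b(\omega)s$ with $b\in Z^1(K,B)$, and let $r\in\T(K^c)$ be a resolvend of $b$. Then $r^*:=\psi(r)/r\in\T^*(K^c)$ is also one, so $(r^*)^{-1}s$ is rational. Its image $\sigma$ has the stated form because $1-s$ is onto on $\bQ$. The rationality of $\sigma$ gives $(1-s)\partial\rho=\bar b^{-1}$, so we may take $q=p|\bar B|$.
\end{proof}

The element $\sigma$ is regular of order $p$. Its connected centralizer is a maximal $K$-torus of $\bP$, and $\mu:=\rho\bar\mu_s\rho^{-1}$ is a cocharacter of this torus with $\mu(\zeta)=\sigma$. In each factor, the weights of $\mu_s$ are $j_0+ie/p$ for $0\le i<p$ and some $j_0$. Writing $\mu_s(t)$ in terms of $1,s,\dots,s^{p-1}$ and summing geometric series, we see that $\mu(t)$ has no zero entry if $t^e\neq1$.

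Let $M^+\supset M$ be a finite Galois extension of $K$ over which $\rho$ is rational. We form all maps $\nu$ over $M^+$, and we put $n:=e^{[M^+:K]}$. Choose distinct places $v_1,\dots,v_k,u_1,\dots,u_n\notin S$ that are split in $M^+$. Let $b$ be an id\`ele of $M^+$ which is a unit of infinite order at the distinguished prime above each $v_l$, and is $1$ elsewhere. We take it so close to $1$ that $\nu_s(b)\in W^{\ab}$, where $s$ is viewed in $N^{\ab}$. Then
\[
y:=\nu_\mu(b)^2
\]
satisfies the hypothesis of Lemma~\ref{orbit}. Fix a finite set $\Sigma$ as in that lemma, containing $S$, the chosen places, and the places ramified in $M^+$. We also require that $\rho$ be integral outside $\Sigma$, and that the primes above $\Sigma\setminus\{u_1,\dots,u_n\}$ generate the class group of $E(\zeta)$.

Let $\alpha_i$ be a unit id\`ele of $M^+$ supported at the distinguished prime above $u_i$, where it is not a $p$-th power. Apply Lemma~\ref{pair} to $M^+$ and $\beta_i:=b^e\cdot\alpha_i\,{}^\iota\alpha_i$. Put $\varpi:=\varpi_i\varpi_j$, and let $w_i,w_j$ be the two new places. By Lemma~\ref{kummer}, the resolvend $\nu_s(\varpi^{1/e})$ realizes an element of $W^{\ab}\cap\C(N^{\ab},\Sigma,M)$. Modulo $B$, its cocycle is $s^\chi$ for a character $\chi:\Omega_K\to\mathbb{Z}/p$, which is trivial on $\Sigma$ and ramified exactly at $w_i,w_j$. Our model is
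\[
z:=\nu_\mu(\varpi^{1/e})\in\bP(K^c).
\]
On $e$-torsion points, the maps $\nu_s$ and $\nu_\mu$ give corresponding powers of $sB$ and $\sigma$. Hence
\begin{equation}\label{model}
\partial z=\sigma^\chi,\qquad z\in d_v\langle\sigma\rangle\ \text{ for }v\in\Sigma,
\end{equation}
where $d\in\bP(K_\Sigma)$ is as close to $y$ as we wish.

Let $E'/E$ be cut out by $\chi$ and put $M_1:=E'(\zeta)$. Write $\mathrm{Cl}_\Sigma(M_1)$ for the class group of $M_1$ modulo the primes above $\Sigma$.

\begin{lem}\label{classgp}
The part of $\mathrm{Cl}_\Sigma(M_1)\otimes\mathbb{Z}_p$ on which $\iota=-1$ is zero.
\end{lem}
\begin{proof}
Suppose not. Then $\Omega_{M_1}$ has an unramified character of order $p$, trivial above $\Sigma$, on which $\iota=-1$. We may take it invariant under the $p$-group $\Gal(M_1/E(\zeta))$. As $\iota$ acts trivially on the cohomology of that group, the character descends to a character of $\Omega_{E(\zeta)}$ of order $p$ on which $\iota=-1$. The descended character is trivial above $\Sigma$ and unramified outside $w_i,w_j$. Its Kummer class $a\in E(\zeta)^\times/p$ is non-trivial and fixed by $\iota$.

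Let $\varpi_i',\varpi_j'$ be the norms of $\varpi_i,\varpi_j$ to $E(\zeta)$, and write
\[
a=a_0\prod_{g\in\Gal(E(\zeta)/K)}({}^g\varpi_i')^{m_g}({}^g\varpi_j')^{n_g},
\]
where the exponents are the valuations of $a$ above $w_i,w_j$. Then $m_{g\iota}=m_g$ and $n_{g\iota}=n_g$ in $\mathbb{Z}/p$. The $p$-th root of $a_0$ generates an unramified extension that is split above $\Sigma\setminus\{u_i,u_j\}$, so $a_0=1$. At the $g$-conjugate of the distinguished prime above $u_i$, the class $a$ is then $({}^g\alpha_i)^{2m_g}$. Hence $m_g=0$, and likewise $n_g=0$. This contradicts $a\neq1$.
\end{proof}

\subsection{Comparison with the Model}

Apply Proposition~\ref{lift} to $\nu_s(\varpi^{1/e})$, with $D=[N,N]$. We obtain $c\in\C(N,\Sigma,M)$ with $c^{\ab}\in W^{\ab}$, realized by a resolvend $r$ whose cocycle $h$ is conjugate to $\kappa_{\varpi,s}$ at $w_i$ and $w_j$. Let $R$ be the set of the other ramified places outside $\Sigma$. They have types in $B$, and we take them split in the prime-to-$p$ part of the Hilbert class field of $M_1$.

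\begin{lem}\label{compare}
We have $\bar c\in\bP(K)\cdot\prod_{v\in\Sigma}d_v\langle\sigma\rangle\bQ(K_v)\cdot\prod_{v\notin\Sigma}\bP(\OO_v)$.
\end{lem}
\begin{proof}
Let $\bQ_\chi$ be the twist of $\bQ$ by $\sigma^\chi$. Conjugation by $z$ is a $K$-morphism $\bQ_\chi\to\bP$. The torus $\bQ_\chi$ is split by $M_1$, and the central element $\iota$ of $\Gamma:=\Gal(M_1/K)$ acts as $-1$ on its cocharacter group $X$. If $C$ is the id\`ele class group of $M_1$, then the Tate--Nakayama theorem shows that $\hat H^0(\Gamma,C\otimes X)\simeq\hat H^{-2}(\Gamma,X)$ is killed by $2$. This has two consequences:
\begin{enumerate}[(i)]
\item the everywhere locally trivial classes in $H^1(K,\bQ_\chi)$ are killed by $2$;
\item every square in $[\bQ_\chi]$ is a norm from $M_1$.
\end{enumerate}

We first find $\tau_v\in\bQ(K_v^c)$ with $\partial(z\tau_v)=\bar h$ at $v$.
\begin{itemize}
\item For $v\in\Sigma$, write $\bar r_v=\sigma^a\tau_v$.
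\item For $v\in R$ with $h=\kappa_{\pi,f}$ at $v$, take $\tau_v=\bar\mu_f(\pi^{1/e})$.
\item For $v=w_i,w_j$, we have $h=f^{-1}\kappa_{\varpi,s}f$ with $f\in B$. Take $\tau_v=\rho\bar f$.
\item For all other $v$, Lang's theorem gives an integral $\tau_v$.
\end{itemize}
Put $k_v:=z\tau_v\bar r_v^{-1}$. By (\ref{model}) and Lemma~\ref{kummer}, we have $k_v\in d_v\langle\sigma\rangle$ for $v\in\Sigma$, and $k_v\in\bP(\OO_v)$ otherwise.

The existence of the $\tau_v$ means that $\bar h\sigma^{-\chi}\in Z^1(K,\bQ_\chi)$ is locally trivial at all finite places. It vanishes over an odd field, so it is trivial at the real places and its class has odd order. By (i), there exists $\tau\in\bQ(K^c)$ with $\partial(z\tau)=\bar h$. Then $t:=(\tau/\tau_v)_v$ lies in $\bQ_\chi(\A)$, and
\begin{equation}\label{cbar}
\bar c\in\bP(K)\cdot ztz^{-1}\cdot(k_v)_v.
\end{equation}

For $v\notin\Sigma$, let $\mathcal{K}_v\subset\bQ_\chi(K_v)$ be the group of norms of integral points from $M_1$. It contains the $p$-th power of every integral $K_v$-point, because $v$ is unramified in $M_1$ or has local degree $p$. Also $z\mathcal{K}_vz^{-1}\subset\bP(\OO_v)$. This is clear where $z$ is integral. At $w_i$ and $w_j$, an element of $\mathcal{K}_v$ lifts to the norm of an integral diagonal matrix, and we apply (\ref{star}). By (\ref{cbar}), it remains to show that $t$ is trivial in
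\[
\mathcal{Q}:=\bQ_\chi(\A)\Big/\bQ_\chi(K)\,\bQ_\chi(K_\Sigma)\prod_{v\notin\Sigma}\mathcal{K}_v.
\]

The norm induces a map $(\mathrm{Cl}_\Sigma(M_1)\otimes X)_\Gamma\to\mathcal{Q}$. Its cokernel is killed by $2$ by (ii), and its source has order prime to $p$ by Lemma~\ref{classgp}. So $\mathcal{Q}$ has no $p$-torsion.

On the other hand, the cocycles $\partial(z\tau)=\bar h$ and $\partial(z\rho)=\bar s^\chi\partial\rho$ differ by $q$-torsion points of $\bQ$, by Lemma~\ref{sigma}. Hence $(\tau/\rho)^q\in\bQ_\chi(K)$, and $t^q$ has the same class as $((\rho/\tau_v)^q)_v$. The latter is integral outside $\Sigma\cup R$. Its components in $R$ have $p$-power order in $\mathcal{Q}$, because the primes of $M_1$ above $R$ have degree one over $K$ and $p$-power order in the class group. Thus $t$ has $p$-power order in $\mathcal{Q}$, and so is trivial.
\end{proof}

\subsection{Proof of Proposition~\ref{meta}}

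\begin{proof}[Proof of Proposition~\ref{meta}]
The cocycle $h$ vanishes over a Galois extension $M'\supset M$ of $K$ with $[M':M]\le|N|$. Apply Lemma~\ref{moves} to $B_h$ and $M'$. By Lemma~\ref{torus}(a), the elements obtained include all $m$-th powers of $K_\Sigma$-points of the twist of $\T^*$, for an integer $m$ depending only on $N$, $e$, and $[M:K]$. Since $r\in c_vN$ for $v\in\Sigma$, Lemma~\ref{compose} gives
\begin{equation}\label{inv}
c\,\mathcal{T}\subset\Cb(N,S,M),\qquad\text{where }\mathcal{T}:=\T_1(K_\Sigma)^m\prod_{v\notin\Sigma}\SU(\OO_v).
\end{equation}

The image of $\T_1(K_\Sigma)^m$ has finite index in $\bQ(K_\Sigma)$. By Lemma~\ref{compare}, after multiplying $c$ by an element of $\mathcal{T}$, we have
\[
\bar c\in\bP(K)\,d\,\xi\prod_{v\notin\Sigma}\bP(\OO_v),
\]
where $\xi$ lies in a finite subset of $\prod_{v\in\Sigma}\langle\sigma\rangle\bQ(K_v)$ that does not depend on $\varpi$. Let $d$ tend to $y$, and pass to a limit point in the compact space $[\U]$. We obtain $c$ satisfying (\ref{inv}), with $c^{\ab}\in\U_{N^{\ab}}(K)W^{\ab}$ and $\bar c=\gamma y\xi k'$. Here $\gamma\in\bP(K)$ and $k'\in\prod_{v\notin\Sigma}\bP(\OO_v)$.

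Both $\xi$ and $k'$ normalize $\mathcal{T}$. So $\SU(K)\,c\mathcal{T}c^{-1}=\gamma Y\gamma^{-1}$, which is dense in $\SU(\A)$ by Lemma~\ref{orbit}. Now (\ref{inv}) gives $\SU(\A)c\subset\Cb(N,S,M)$.
\end{proof}

\section{Density of Realizable Ad\`eles}\label{density}

We will need the following special case of \cite[Theorem 1.7]{GO}.

\begin{thm}[Gorodnik--Oh]\label{GO}
Let $\mathbf{G}$ be an anisotropic, simply connected, semisimple $K$-group. Let $\mathbf{L}_i$ be a sequence of simply connected semisimple $K$-subgroups, all split over one completion $K_{v_0}$. After passing to a subsequence, there are a connected $K$-subgroup $\mathbf{H}$ and elements $\delta_i\in\mathbf{G}(K)$ and $l_i\in\mathbf{L}_i(\A)$ such that $\delta_i\mathbf{L}_i\delta_i^{-1}\subset\mathbf{H}$ and $\delta_il_i$ converges in $\mathbf{G}(\A)$. If $\mathbf{H}=\mathbf{G}$, then the orbits $[\mathbf{L}_i]$ equidistribute in $[\mathbf{G}]$.
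\end{thm}

\subsection{Ramification and Intermediate Subgroups}

Let $N$ and $(S,E(\zeta))$ be as in Theorem~\ref{dense}, and let $B$ be a stable normal subgroup of prime index $p$. Write $\U_N=\U_1\times\U_2$ with $\U_1=\U_{N/[B,B]}$, and $\SU_N=\SU_1\times\SU_2$ accordingly. Note that $\SU_B\subset\SU_2$.

\begin{prop}\label{equi}
Let $r_i$ realize $c_i\in\C(N,S,E(\zeta))$, and suppose that $c_i$ converges. Suppose that $S$ contains a place split in $E(\zeta)$. Suppose also that, for each $s\in N$, the cocycle $\partial r_i$ has type conjugate to $s$ at a place whose norm tends to infinity with $i$. Then, along a subsequence, the orbits of the $K$-groups $\mathbf{L}_i:=r_i\SU_Br_i^{-1}$ equidistribute in $[\SU_2]$.
\end{prop}
\begin{proof}
The $\mathbf{L}_i$ are split at the split place of $S$, so Theorem~\ref{GO} applies. We must show that $\mathfrak{h}:=\mathrm{Lie}\,\mathbf{H}$ is all of $\mathrm{Lie}\,\SU_2$. Fix $s\in N$, let $i$ be large, and let $w$ be the corresponding place. As $\delta_il_ic_i$ converges, it is integral at $w$. Therefore
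\begin{equation}\label{contains}
\mathbf{H}\supset x\,\SU_B\,x^{-1}\text{ over }K_w^c,\qquad\text{for some }x\in\U_N(\OO_w)\mu_s(\pi^{1/e}).
\end{equation}

Over $E(\zeta)$, group the factors of $\SU_2$ into blocks according to their constituents on $B$, which have odd degree $d\geq3$. Each simple factor of $\SU_B$ maps into a single block. So it suffices to show that $\mathfrak{h}_0$, the intersection of $\mathfrak{h}$ with a given block, is the whole block. By Clifford theory, there are two cases.

\emph{Case 1. The block is $\mathfrak{sl}_{pd}$, from a representation induced from $B$.} Take $s\notin B$. By (\ref{contains}), we have $\mathfrak{h}_0\supset\bigoplus_{t\in\mathbb{Z}/p}\mathfrak{sl}(V_t)$ for a decomposition $\bigoplus V_t$ that the inertia group at $w$ permutes cyclically. For $t\ne t'$, the module $\Hom(V_t,V_{t'})$ is irreducible and has multiplicity one in $\mathfrak{sl}_{pd}$. If $\mathfrak{h}_0$ contains one of these modules, then it contains its cyclic shifts, and these generate $\mathfrak{sl}_{pd}$. Otherwise, the $V_t$ are the only irreducible $\mathfrak{h}_0$-submodules. They are then defined over a number field depending only on $\mathbf{H}$. This field would ramify at $w$, which is impossible for large $i$.

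\emph{Case 2. The block is $\mathfrak{sl}_d^p$, from the $p$ extensions of a representation of $B$.} By (\ref{contains}), the algebra $\mathfrak{h}_0$ projects onto each factor. If it is proper, then its projection to some pair of factors, say those of $\phi$ and $\phi\otimes\eta$, is the graph of an isomorphism. This isomorphism depends only on $\mathbf{H}$, so it is integral at almost all places. By (\ref{contains}), it is conjugation by $(\phi\otimes\eta)(x)\phi(x)^{-1}$. It follows that the cocharacter
\[
(\phi\otimes\eta)(\mu_s)\cdot\phi(\mu_s)^{-1}
\]
is scalar, for every $s\in N$. We exhibit an $s$ for which it is not.

Choose $g\in N$ such that $\phi(g)$ lies in the second center of $\phi(N)$ but not in the center. Then $s\mapsto\phi([s,g])$ is a homomorphism into the scalars. It is non-trivial on $B$, because $\phi|_B$ is irreducible. Hence every coset of $B$ contains an $s$ for which the spectrum of $\phi(s)$ is stable under a root of unity of order at least $3$.

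Write eigenvalues as $\zeta^{ea}$ with $a\in(-\frac12,\frac12)$, and choose the coset on which $\eta$ corresponds to $\theta:=(p-1)/2p$. The cocharacter above has weight $e\theta$ where $a<\frac12-\theta$, and weight $e(\theta-1)$ where $a>\frac12-\theta$. Both intervals have length at least $\frac13$, and their end points have even denominators. So both weights occur, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{dense}}

\begin{proof}[Proof of Theorem~\ref{dense}]
We use induction on $|N|$, the case $N=1$ being trivial. Let $B$ be the largest proper term of a chain that makes $N$ unipotent. Fix $x=(x_1,x_2)\in\SU_N(\A)$ and a compact open subgroup $W=W_1\times W_2$. We must show that $\Cb:=\Cb(N,S,E(\zeta))$ meets $\U_N(K)xW$. Enlarging $S$, we may assume that $W$ is as in Proposition~\ref{prep} and that $S$ contains a place split in $E(\zeta)$.

Apply Proposition~\ref{prep} with $d=1$. It gives $c_0$, a resolvend $r_0$ with cocycle $h_0$, a flexible triple $(S',M,F)$, and $W^{\ab}$. Put $\bar N:=(N/[B,B])_{h_0}$. Proposition~\ref{meta} gives a coset
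\[
\SU_{\bar N}(\A)\,c'\subset\Cb(\bar N,S',M)\qquad\text{with}\qquad(c')^{\ab}\in\U_{N^{\ab}}(K)W^{\ab}.
\]
Each $\bar c\in\C(\bar N,S',M)$ near a point of this coset lifts to $N_{h_0}$ as in Proposition~\ref{lift}. By Proposition~\ref{prep}(b), the lift has determinant in $\D_N(K)\det W$. In particular, the element $\det c'$ lies in the image of this group. By (\ref{meets}), we can therefore choose $\bar c$ such that the $\U_1$-component of $r_0\bar cr_0^{-1}c_0$ lies in $\U_1(K)x_1W_1$.

Lift this $\bar c$ and compose with $r_0$ by Lemma~\ref{compose}. The lifting introduces integral factors at $F$, which by (\ref{star}) only change the $\U_1$-component by an element of $W_1$. We have found $c\in\C(N,S,E(\zeta))$ such that
\begin{equation}\label{good}
c\in\U_1(K)x_1W_1\times\U_2(\A),\qquad\det c\in\D_N(K)\det W,
\end{equation}
and whose cocycle has every type, up to conjugacy, at the places of $F$.

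Repeat this with sets $F$ that leave every finite set, to obtain $c_i$ realized by $r_i$. As $[\U_N]$ is compact, we may assume that $c_i\to c_\infty$, and $c_\infty$ satisfies (\ref{good}). The induction hypothesis for the twists of $B$, together with Lemma~\ref{compose}, gives $\mathbf{L}_i(\A)c_i\subset\Cb$. Then $\SU_2(\A)c_\infty\subset\Cb$ by Proposition~\ref{equi}. (If $B$ is abelian, then $\U_2=1$ and this is trivial.) By (\ref{good}) and (\ref{meets}), this coset meets $\U_N(K)xW$.
\end{proof}

\section{Isometry Classes of the Square Root of the Inverse Different}\label{final}

\subsection{Local Tame Resolvends}

\begin{lem}\label{tame}
Let $v\nmid2e$ and $h\in\Hom(\Omega_{K_v},G)$. Then $h=\partial a$ for some $a=k\mu_s(\pi^{1/e})$, where $k\in\U_G(K_v^{\mathrm{nr}})$ is integral. For any such $a$, we have $A_{h,v}=\OO_vG\cdot a$.
\end{lem}
\begin{proof}
Since $h$ is tame, it agrees on inertia with the cocycle of $a_0:=\mu_s(\pi^{1/e})$ for some $s$. The cocycle $\omega\mapsto a_0h(\omega)\,{}^\omega a_0^{-1}$ is then unramified. The coefficients of its values have valuation greater than $-1$, so they are integral. Lang's theorem gives $k$.

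By tameness, the ideal $A_{h,v}$ consists of the elements of $K_vG\cdot a$ whose coefficients have valuation greater than $-\frac12$. For $x\in K_vG$, we have $xa=\sum_j\pi^{j/e}xk\epsilon_j$ with $|j/e|<\frac12$. So $xa\in A_{h,v}$ if and only if every $xk\epsilon_j$ is integral, that is, $x\in\OO_vG$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{pgroup}}

Put $N:=G_h$, let $E$ be the odd field cut out by $h$, and let $(S,E(\zeta))$ be a datum. If $r\in\U_N(K^c)$ is a resolvend, then $h':=\partial r\cdot h$ is a homomorphism, and $x\mapsto xr$ is a $G$-isometry $K_h\to K_{h'}$. Every $h'\in\Hom(\Omega_K,G)$ arises in this way.

Suppose that $r$ realizes $c\in\C(N,S,E(\zeta))$. For $v\in S$, right multiplication by $r_v\in G$ is an isomorphism of Galois algebras, so $h'$ agrees with $h$ on $S$. We have $A_{h',v}=A_{h,v}r_v$ at these places, and also outside $S$ by Lemma~\ref{tame}. Hence
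\begin{equation}\label{lattice}
A_{h'}=(A_hc^{-1})\,r\simeq A_hc^{-1}.
\end{equation}

\begin{prop}\label{realize}
Let $g\in\U_N(\A)$ satisfy $\det g\in\Delta_N(S,E(\zeta))$, and let $K'/K$ be finite. Then $A_hg^{-1}\simeq A_{h'}$ for some $h'$ that agrees with $h$ on $S$, with $K_{h'}$ a field linearly disjoint from $K'$.
\end{prop}
\begin{proof}
We may assume that $K'/K$ is Galois. Let $W$ be the stabilizer of $A_h$. Apply Proposition~\ref{prep} with $d=\det g$ and with $F$ unramified in $K'$. By Theorem~\ref{dense} for $N_{h_0}$ and Lemma~\ref{compose}, each point of $\SU_N(\A)c_0$ is a limit of elements of $\C(N,S,E(\zeta))$ whose cocycles have every type at $F$, up to conjugacy. By (\ref{meets}), one of these elements lies in $\U_N(K)gW$. Then (\ref{lattice}) gives $A_{h'}\simeq A_hg^{-1}$.

The group $h'(\Omega_{K'})$ contains the images of the inertia groups at $F$, so it meets every conjugacy class of $G$. It is therefore equal to $G$, which proves the last claim.
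\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enlarge $S$ so that $(S,E(\zeta))$ is a datum. We have $\Lambda\simeq A_hg^{-1}$ for some $g\in\SU_N(\A)$, and Proposition~\ref{realize} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pgroup}]
Write $\D':=\D'_G=\D'_N$, and let $K(s)\subset K(\zeta)$ be the field of definition of $\vartheta_s$. For $K(s)\subset L\subset E(\zeta)$, put
\[
\Theta_s(L):=\D'(K)\cdot N_{L/K}\,\vartheta_s\big((L\otimes\A)^\times\big).
\]
We claim that $\Theta_s(L)=\Theta_s(E(\zeta))$. We may assume that $\vartheta_s\ne1$, so that $\iota$ acts non-trivially on $L$. As $e$ is an odd prime power, the element $\iota$ is the only involution in $\Gal(E(\zeta)/K)$. Hence $[E(\zeta):L]$ is odd, and an odd power of any id\`ele $x$ of $L$ is a norm from $E(\zeta)$. Also $x/{}^\iota x$ has trivial Artin symbol for $E(\zeta)/L$, so it is a norm times an element of $L^\times$. It has the same image in $\D'(\A)$ as $x^2$, and the claim follows. In particular, we have
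\[
\Delta_G(S,K(\zeta))=\Delta_N(S,E(\zeta)).
\]
Proposition~\ref{realize} now proves that the condition is sufficient, and that $K_{h'}$ may be taken to be a field.

Conversely, let $h'=\partial r\cdot h$ agree with $h$ on $S$. For $v\in S$, choose $r_v\in G$ with $\partial r_v=\partial r$ at $v$. For $v\notin S$, put $r_v:=a^{-1}a'$, where $a$ and $a'$ are given by Lemma~\ref{tame} for $h$ and $h'$. Then (\ref{lattice}) holds with $c_v:=rr_v^{-1}$.

The image of $\det r$ in $\D'$ is rational, and that of $\det r_v$ is trivial for $v\in S$. For $v\notin S$, the image of $\det r_v$ lies in $\D'(K_v)$, and it is $\vartheta_s(\pi)$ times an integral point for some $s$. Taking valuations, we see that $\vartheta_s$ is defined over $K_v$. So this image lies in $\Theta_s(K(s))\,\D'(\OO_v)$. By the claim, we conclude that $\det c\in\Delta_G(S,K(\zeta))$.
\end{proof}

\end{document}
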